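\documentclass[11pt,a4paper]{amsart}
\usepackage{array,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Delta diagrams with linearly many crossings]
{Delta diagrams with linearly many crossings and the role of pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A delta diagram is a link diagram all of whose regions have 3, 4 or 5 sides.
We prove that every nontrivial knot or non-split link $L$ has a delta diagram
with at most $7c(L)-4$ crossings, improving the quadratic bound of No, Oh and Yoo.
The coefficient cannot be lowered below $\frac32$.
We also show that, in the worst case, linearly many crossings require linearly many pentagons.
If pentagons are forbidden, the optimal bound is quadratic for knots,
and no quadratic bound holds for links.
\end{abstract}

\section{Introduction} \label{sec:introduction}

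Every link can be drawn under severe restrictions on the regions of its diagram,
and it is natural to ask how many crossings such a restriction costs.
We consider diagrams on the sphere.
A {\em delta diagram\/} is one in which each region has 3, 4 or 5 sides.
Let $L$ be a nontrivial knot or non-split link, $c(L)$ its crossing number,
and $\Delta(L)$ the least number of crossings in a delta diagram of $L$.

Adams, Shinjo and Tanaka~\cite{AST} proved that delta diagrams always exist.
Jablan, Kauffman and Lopes~\cite{JKL} gave another proof, with a quartic bound on $\Delta(L)$.
The best previous bound known to us is
$$ \Delta(L) \leq \tfrac12 c(L)^2 + 4c(L) - 5, $$
obtained by No, Oh and Yoo~\cite{NOY} for $L$ other than the Hopf link.
In this paper we prove
$$ \Delta(L) \leq 7c(L) - 4. $$
This is smaller as soon as $c(L) \geq 7$, and its order is optimal since $\Delta(L) \geq c(L)$.
Section~\ref{sec:filling} explains how to subdivide one region,
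and Section~\ref{sec:delta} assembles the subdivisions along a bisected vertex leveling of the dual graph.

Shinjo and Tanaka~\cite{ST} showed that pentagons can be avoided altogether,
so one may hope for a linear bound without them.
For knots we determine the true order.
In Section~\ref{sec:nopent} we show that every nontrivial knot $K$ has a diagram
with $O(c(K)^2)$ crossings and only triangles and quadrilaterals.
In Section~\ref{sec:lower} we show that, for infinitely many knots,
a delta diagram with $p$ pentagons has at least
$$ \frac{c(K)^2}{1800\,(p+4)} $$
crossings.
There we also prove that links can need more than quadratically many crossings when $p=0$,
and that $\Delta(L) \geq \frac32 c(L)$ for infinitely many links.
Thus the best coefficient in a linear bound lies between $\frac32$ and $7$.
We do not determine it.

\section{Filling a region} \label{sec:filling}

Let $F$ be a polygon with $d \geq 2$ sides, and mark two points on each side.
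Number the marked points cyclically modulo $2d$, so that $2i-1$ and $2i$ are on the same side.
A {\em filling\/} of $F$ consists of $d$ arcs in general position which join the marked points in pairs
and cut $F$ into disks, called {\em pieces}, with 3, 4 or 5 sides.
Its {\em cost\/} is the number of crossings of the arcs.
At a marked point there is a {\em corner piece}, lying toward the nearest corner,
and a {\em middle piece}, lying toward the other marked point of the same side.

We build fillings from the boundary inward.
At each stage there is an unfilled disk whose boundary is divided into {\em gaps\/}
by the {\em ends\/} of unfinished arcs.
Behind each gap lies an unfinished piece, and the {\em load\/} of the gap is the number of vertices
which this piece already has.
Initially the gaps $(2i-1,2i)$ have load 2 and the gaps $(2i,2i+1)$ have load 3.
We use three moves on consecutive ends.
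They change the loads of consecutive gaps as indicated.
\begin{itemize}
\item $J(a,b)$ joins $a$ to $b$.
Here $(p,q,r) \to (p+r)$, and a piece with $q$ sides is finished.
\item $X(a,b,c)$ joins $a$ to $c$ and extends $b$ across the new arc.
Here $(p,q,r,s) \to (p+1,s+1)$, and pieces with $q+1$ and $r+1$ sides are finished.
\item $Z(a,b)$ extends $a$ and $b$ across each other, so that they change places.
Here $(p,q,r) \to (p+1,1,r+1)$, and a piece with $q+1$ sides is finished.
\end{itemize}
When only two ends remain we join them, and the two loads are the numbers of sides of the last two pieces.

We say that we are in {\em state\/} $A_k$ if there are $2k$ ends and the loads,
read in one of the two directions from a distinguished end called the {\em spine}, are
$$ 4,\ \underbrace{2,3,\ 2,3,\ \dots,\ 2,3}_{k-1 \text{ pairs}},\ 3. $$
In the next lemma and the list below, the ends are renumbered modulo $2k$ in this direction,
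with the spine as $0$.
We shall use four steps.
\begin{itemize}
\item[(S1)] For $k \geq 2$, apply $X(-1,0,1)$:
$$ (3,3,4,2) \to (4,3). $$
\item[(S2)] For $k \geq 3$, apply $X(0,1,2)$, $X(-1,1,3)$:
$$ (3,3,4,2,3,2) \to (3,4,4,2) \to (4,3). $$
\item[(S3)] For $k \geq 4$, apply $J(2,3)$, $X(0,1,4)$, $X(-1,1,5)$:
$$ (3,3,4,2,3,2,3,2) \to (3,3,4,4,3,2) \to (3,4,4,2) \to (4,3). $$
\item[(S4)] For $k \geq 4$, apply $Z(-2,-1)$, $X(-2,0,1)$, $X(-1,0,2)$, $X(-3,0,3)$:
\begin{align*}
(3,2,3,3,4,2,3,2) &\to (3,3,1,4,4,2,3,2) \to (3,3,2,3,3,2) \\
&\to (3,4,4,2) \to (4,3).
\end{align*}
\end{itemize}
All pieces finished in these steps have 3, 4 or 5 sides.
The steps cost $1,2,2,4$ and lead to $A_{k-1}, A_{k-2}, A_{k-3}, A_{k-3}$ respectively,
with the direction of reading reversed.
For $k=3$, omitting the last move of (S3) or (S4) leaves two ends with loads $4,4$.
These shortened steps complete the filling at cost 1 and 3 respectively.
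For $k=2$, joining $2$ to $3$ and $0$ to $1$ completes it at cost 0, with pieces of 3, 4 and 5 sides.

A matching of ends or marked points will be regarded as a set of abstract arcs joining the matched pairs.
We write $a \sim b$ if $a$ and $b$ are matched.

\begin{lemma} \label{lem:state}
Suppose that we are in state $A_k$.
\begin{itemize}
\item[(a)] Given any perfect matching of the ends, the filling can be completed
at cost at most $k-1+\lfloor k/3 \rfloor$ so that the new arcs and the matching form one closed curve.
\item[(b)] There is a completion of cost at most $k-1-\lfloor (k+1)/3 \rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
For (b), repeat (S3) until $k$ is $1$, $2$ or $3$, and finish at cost $0$, $0$ or $1$.

We prove (a) by induction, the case $k=1$ being clear.
A step which creates no closed curve induces a perfect matching of the remaining ends,
and the cost of each step is at most the resulting decrease of $k-1+\lfloor k/3 \rfloor$.
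So it suffices to find such a step, or to finish directly.

If $1 \not\sim -1$, use (S1).
Assume that $1 \sim -1$.
If $k=2$, then $0 \sim 2$ and the completion of cost 0 gives one curve.
Let $k \geq 3$.
In (S2) and (S3) the end $1$ survives, so the arc through $-1$ is not part of a closed curve.
Hence (S2) works if $0 \not\sim 2$.
If $0 \sim 2$ and $3 \not\sim 4$, then $k \geq 4$ and (S3) works,
since its first two moves produce the path $3,2,0,4$.
Finally let $0 \sim 2$ and $3 \sim 4$.
For $k \geq 4$, step (S4) produces the paths $0,2,-1,1,-2$ and $4,3,-3$,
which start at the surviving ends $0$ and $4$.
For $k=3$, the shortened step (S4) produces the single closed curve $0,2,5,1,4,3,0$.
\end{proof}

For an integer $t$, put $\epsilon(t) = \operatorname{sgn}(t) \lfloor (|t|+1)/3 \rfloor$.
The following is the main result of this section.

\begin{lemma} \label{lem:fill}
Let $a$ consecutive sides of $F$ be called old, and the other $b=d-a$ sides new.
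Suppose that some of the marked points on old sides are matched in pairs.
Let $P$ be any marked point.
\begin{itemize}
\item[(1)] If $a,b \geq 1$, there is a filling of cost at most $d-2+\epsilon(a-b)$
which forms no closed curve with the matching.
For $d=2$ it consists of the two arcs cutting off the corners.
\item[(2)] If $a=0$ and $d \geq 3$, there is a filling of cost at most $d-2-\lfloor (d-1)/3 \rfloor$
whose corner piece at $P$ has 3 sides and whose middle piece at $P$ has 5 sides.
\item[(3)] If $b=0$, $d \geq 3$ and the matching is perfect, there is a filling of cost at most
$d-1+\lfloor (d-1)/3 \rfloor$ which forms one closed curve with the matching,
whose corner piece at $P$ has at least 4 sides, and whose middle piece at $P$ has at most 4 sides.
\end{itemize}
\end{lemma}

\begin{proof}
We return to the numbering of the marked points.
For $d \geq 3$ and even $i$, let $O_i$ be the opening $J(i,i+1)$, $X(i-1,i+2,i+3)$.
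It costs 1, finishes pieces with 3, 5 and 4 sides, and leads to $A_{d-2}$ with spine $i+2$.
Taking $P=1$ and applying $O_0$ and Lemma~\ref{lem:state}(b) proves (2).

For (1), let the new points be $1,\dots,2b$.
An arc ending at a new point is never part of a closed curve, which settles the case $d=2$.
Let $d \geq 3$.
The given matching and the arcs already drawn induce a partial matching of the ends.
If in state $A_k$ some end is unmatched, we may extend this to a perfect matching,
apply Lemma~\ref{lem:state}(a), and discard the added pairs.
No closed curve is then created.

Suppose that $b=1$.
Use $O_0$ if $-1 \not\sim 3$, and $O_{-2}$ if $-1 \sim 3$.
In both cases no closed curve is created, and the end $2$ survives and is unmatched.
The total cost is at most $d-2+\lfloor (a-1)/3 \rfloor \leq d-2+\epsilon(a-1)$.

Suppose that $b \geq 2$.
After $O_0$ the spine is the new point $2$.
It has $2b-3$ new ends on one side and $2a-2$ old ends on the other.
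Apply (S1) as long as ends of both kinds remain besides the spine.
Every arc finished so far joins a new point to an old one,
and we reach some $A_k$ at cost $d-1-k$.
If $a<b$, then $k=b-a$ and all remaining ends are new, so we use Lemma~\ref{lem:state}(b).
If $a \geq b$, then $k=a-b+1$ and the spine is unmatched, so we use Lemma~\ref{lem:state}(a).
In both cases the total cost is at most $d-2+\epsilon(a-b)$.

For (3), number the points so that $P=2$.
A move $X$ on any three consecutive marked points leads to $A_{d-1}$.
If $1 \not\sim 3$, begin with $X(1,2,3)$, and otherwise, if $0 \not\sim 2$, begin with $X(0,1,2)$.
Then the middle piece at $P$ is a triangle and the corner piece gets at least 4 sides.
If $1 \sim 3$ and $0 \sim 2$, begin with $X(2,3,4)$ followed by $X(1,3,5)$, which is a step (S1).
No closed curve is created, since $0 \neq 4$ modulo $2d$ and the end $3$ survives.
Both pieces at $P$ are now quadrilaterals.
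In all three cases Lemma~\ref{lem:state}(a) completes the filling within the stated cost.
\end{proof}

\section{Delta diagrams} \label{sec:delta}

The constructions in~\cite{AST} and~\cite{NOY} superimpose an unknotted curve on a diagram
and then take a connected sum.
We follow this plan, but our curve meets each edge only twice.
The difficulty is to make the fillings of the regions fit together into a single curve.

We need the following consequence of the bisected vertex leveling~\cite[Theorem 1 and its proof]{NOY}.
{\em Let $G$ be a connected plane graph with no loops or cut vertices,
and let $u$ and $v$ be distinct vertices on a common face.
Then the vertices can be ordered from $u$ to $v$ so that every other vertex has both earlier and later neighbors,
and its edges to earlier neighbors are consecutive around it.}
In graph drawing such an order is known as an $st$-numbering~\cite{RT,TT}.
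The reverse order has the same properties.

\begin{theorem} \label{thm:delta}
Every nontrivial knot or non-split link $L$ has a delta diagram with at most $7c(L)-4$ crossings.
\end{theorem}

\begin{proof}
Let $D$ be a diagram of $L$ with $n=c(L)$ crossings.
It is connected and has no nugatory crossing.
So its $n+2$ regions are polygons with at least two sides, and four distinct regions meet at each crossing.
Every face of the dual graph is therefore bounded by a 4-cycle,
and the dual graph has no loops or cut vertices.
Mark two points on each of the $2n$ edges of $D$.

Assume first that $n \geq 3$, and consider any crossing.
At most two of the regions there are bigons,
since otherwise all four edges would lead to one other crossing and $n$ would be 2.
Hence we can choose two regions $F'$ and $F''$ at this crossing, each with at least three sides,
which either share an edge or are both adjacent to a bigon.
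Order the regions from $F'$ to $F''$ as above.
Let $P$ be a marked point on an edge which $F''$ shares with $F'$ or with a bigon.

Fill the regions in this order by Lemma~\ref{lem:fill}.
A side is old if the region across it is already filled,
and two points are matched if they are the ends of a curve drawn so far.
No closed curve appears before $F''$ is reached.
At that moment all loose ends lie on $F''$, so its matching is perfect.
Thus the union of the fillings is a single closed curve $S$.

The same construction can be carried out in the reverse order, with its own choice of $P$.
Reversal exchanges $a$ and $b$ in each region.
As $\epsilon$ is an odd function, the two costs of a region with $d$ sides add up to at most $2(d-2)$,
except that for $F'$ and $F''$ they add up to at most $2(d-2)+1$.
The sum of $d-2$ over all regions is $4n-2(n+2)=2n-4$.
So for one of the two orders $S$ has at most $2n-3$ self-crossings.
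We use that order.

If $n=2$, then $D$ has four bigons.
Fill three of them by cutting off the corners, and the last one by two crossing arcs,
and let $P$ be a marked point of the last one.
Again we obtain a single curve $S$ with $2n-3$ self-crossings.

Choose the self-crossings of $S$ to make it a trivial knot, and let it pass under $D$.
Either smoothing of the crossing $P$ gives a diagram of the connected sum of $L$ with this trivial knot,
that is, of $L$.
The four pieces around $P$ are, in cyclic order,
the corner and middle pieces of the earlier region and the middle and corner pieces of the last region.
Their numbers of sides are
$$ 3, \qquad 4 \text{ or } 5, \qquad 3 \text{ or } 4, \qquad 4 \text{ or } 5. $$
Take the smoothing which merges the first and third pieces.
The merged region has 4 or 5 sides, and the other two have 3 or 4.
We obtain a delta diagram with at most $n+4n+(2n-3)-1=7n-4$ crossings.
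\end{proof}

\section{Diagrams without pentagons} \label{sec:nopent}

By Euler's formula a delta diagram with $p$ pentagons has $p+8$ triangles.
Using quasitoric braids, Shinjo and Tanaka~\cite{ST} proved that every link has one with $p=0$.
They did not estimate its number of crossings.

\begin{theorem} \label{thm:nopent}
There is a constant $C$ such that every nontrivial knot $K$ has a diagram with at most $C\,c(K)^2$ crossings
whose regions are all triangles or quadrilaterals.
\end{theorem}

A {\em leveled diagram\/} is a diagram made of straight {\em bars},
each joining a line $y=i$ to the line $y=i+1$ for some integer $i$, with no crossing on these lines.
Each bar has a sign, subject to two conditions.
At every crossing a positive bar passes over a negative bar,
and the two bars at a local maximum or minimum have opposite signs.
A {\em leveled tangle\/} is defined in the same way, and lies in $y \geq 0$ with its endpoints on $y=0$.
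These notions, and the wrapping of levels around a cylinder used below,
are adapted from queue and track layouts of graphs~\cite{DW,HR}.
The additional task here is to preserve the knot type.
Theorem~\ref{thm:nopent} follows at once from the next two lemmas.

\begin{lemma} \label{lem:leveled}
Every nontrivial knot $K$ has a leveled diagram with $O(c(K))$ bars.
\end{lemma}

\begin{proof}
{\em Step 1.}
Consider a braid on $w \geq 2$ strands, each lying at its own constant depth behind the plane of projection.
Up to isotopy it is determined by its endpoints and depths.
We claim that it can be drawn with $O(w \log w)$ bars.
In one level, move the nearer half of the strands to the right by positive bars
and the farther half to the left by negative bars, keeping the order within each half.
Repeat this simultaneously in both halves.
After $\lceil \log_2 w \rceil$ levels the strands are sorted by depth, and all crossings agree with the depths.
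Do the same from the other end of the braid and join the two drawings.

{\em Step 2.}
Let $T$ be a tangle diagram in a disk $B$, possibly without endpoints.
Let $B_1,\dots,B_r$ be disjoint disks inside $B$ whose boundaries meet $T$,
and suppose that outside them $T$ consists of disjoint arcs.
Let $w \geq 2$ be the number of points of $T$ on the $r+1$ boundary circles.
A base point on each circle orders its points linearly.
We claim that if each $T \cap B_i$ is isotopic relative to its endpoints to a leveled tangle with $w_i$ bars,
then $T$ is isotopic to a leveled tangle with $\sum w_i + O(w \log w)$ bars.

Collapse each $B_i$ and the exterior of $B$ to vertices, subdivide each arc twice,
and add auxiliary edges to obtain a 2-connected plane graph.
Take the face at the base point of $\partial B$ as the outer face.
By~\cite{RT,TT} there is a drawing with the same embedding in which vertices are horizontal segments,
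edges are vertical segments, and a prescribed outer vertex, here the exterior of $B$, is lowest.
Delete the auxiliary edges.
In a thin neighborhood of the segment representing $B_i$, put a narrow box containing $T \cap B_i$.
Lead the incident arcs disjointly to its bottom side in the prescribed order, with a bounded number of bends each.

Now lay this picture flat in the plane $y=0$ of $(x,y,u)$-space, where $u$ is depth,
keeping the endpoints on the $x$-axis.
Outside the boxes there are $O(w)$ {\em rows\/} parallel to the $x$-axis
and {\em columns\/} parallel to the $u$-axis.
We may assume that each arc contains at least two rows, and that the rows have distinct depths.
We may also assume that the columns and boxes have disjoint projections to the $x$-axis,
except for a box and the columns attached to it.

Raise the rows to height $y=\frac12$.
Raise the boxes, and the columns not containing an endpoint of $T$, to height $y=1$,
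inserting vertical segments at the corners.
Then turn each box upright about the side carrying its endpoints.
This is an isotopy.
Viewed along the $u$-axis after a small perturbation,
the part in $y \geq 1$ consists of the tangles $T \cap B_i$ and some small caps, standing side by side.
The part in $0<y<1$ consists of $O(w)$ arcs in distinct planes of constant depth,
each having at least one end at $y=1$.
Within these planes, pull the minima down to small cups standing side by side just above $y=0$.
What remains is a braid as in Step 1.
Each cup or cap takes two bars of opposite signs, so the claim follows.

{\em Step 3.}
Let $D$ be a diagram of $K$ with $n=c(K)$ crossings.
By the planar separator theorem~\cite{LT} and the bound on degrees,
any set $Y$ of at least two crossings can be split into parts $Y_1$ and $Y_2$,
each of size at most $\frac23|Y|$, with $O(\sqrt{|Y|})$ edges between them.
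Starting with the set of all crossings, split recursively down to single crossings.

For each set $Y$ which occurs, take the union of its crossings,
the edges with both ends in $Y$, and the regions with all corners in $Y$.
Let $U(Y)$ be a thin regular neighborhood of this union, with thickness increasing with $|Y|$.
Then $U(Y_1)$ and $U(Y_2)$ are disjoint and lie in the interior of $U(Y)$.
The boundary of $U(Y)$ meets $D$ in $e(Y)$ points, where $e(Y)$ is the number of edges leaving $Y$.
All the boundary circles together cut the sphere into $n$ disks, each containing one crossing,
and the components of the surfaces $U(Y) \setminus (U(Y_1) \cup U(Y_2))$, which contain no crossing.
The components belonging to $Y$ have at most $2(e(Y_1)+e(Y_2)) \leq 8|Y|$ points of $D$ on their boundaries.

Put the point at infinity in one of the components without crossings, off $D$,
and choose base points on the circles.
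A single crossing is a leveled tangle with four bars.
Applying Step 2 from the innermost circles outward, we obtain a leveled diagram of $K$ with
$$ 4n + O\Big( \sum_Y \big(e(Y_1)+e(Y_2)\big) \log |Y| \Big) $$
bars.
Consider an edge whose ends are separated when the set $Y'$ is split.
It contributes to the term of $Y$ only if $Y \subseteq Y'$ and $Y$ contains one of its ends,
and there are $O(\log|Y'|)$ such $Y$.
So the sum is $O\big(\sum_{Y'} \sqrt{|Y'|} \log^2 |Y'|\big)$.
The sets with $(\frac32)^j \leq |Y'| < (\frac32)^{j+1}$ are pairwise disjoint,
and hence contribute $O\big(n (\frac23)^{j/2} (j+1)^2\big)$.
Summing over $j$ gives $O(n)$.
\end{proof}

\begin{lemma} \label{lem:wrap}
A knot $K$ having a leveled diagram with $w$ bars has a diagram with $O(w^2)$ crossings
whose regions are all triangles or quadrilaterals.
\end{lemma}

\begin{proof}
{\em Step 1.}
Consider the two closed polygons with successive vertices
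\begin{align*}
\Gamma_- &: (1,1),(2,1),(2,2),(1,2), \\
\Gamma_+ &: (1,1),(1,0),(3,0),(3,3),(0,3),(0,1).
\end{align*}
Use polar coordinates about $(\frac32,\frac32)$, measuring the angle $\theta$ in full turns from $(1,1)$.
The polygons are the graphs of functions $\rho_-(\theta) \leq \rho_+(\theta)$,
with equality only for $\theta \in \mathbb{Z}$.

Scale the leveled diagram into $0<x<1$.
Lift it to $(x,y,\rho)$-space by setting $\rho=\rho_\pm(y)$ on each bar of sign $\pm$.
Now send $(x,y,\rho)$ to the point with polar radius $\rho$, angle $y$ and height $x+y$.
This map is an embedding of the convex set $(0,1) \times \mathbb{R} \times (0,\infty)$.
So the image of the knot is $K$ or its mirror image, and the difference does not matter for the lemma.
Each bar projects to one circuit of $\Gamma_+$ or $\Gamma_-$.
By the condition at maxima and minima, the projection never turns back on itself.
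Hence we may represent $K$ by a polygon whose projection is a closed walk in the grid on $\{0,1,2,3\}^2$,
made of $q \leq 6w$ alternately horizontal and vertical segments.

{\em Step 2.}
Put $t=8q+1$ and $k=8t-2$.
Take two $k \times k$ squares ruled into unit squares.
Number the unit edges on the boundary of each by $\mathbb{Z}/4k$, starting at a corner.
Glue edge $i$ of the upper square to edge $i-t$ of the lower one to form a sphere,
and draw both midlines in each unit square.
This gives a link projection $W$ with $2k^2$ crossings.
Three unit squares meet at each of the eight corners of the large squares, and four meet at every other vertex.
So the regions of $W$ are triangles and quadrilaterals.

For $s \in \mathbb{Z}/4$ and $0 \leq i<k$, let the {\em pass\/} $(s,i)$ be the directed line of $W$
which enters the upper square through edge $sk+i$.
It leaves through edge $(s+2)k+k-1-i$.
Following it across the lower square, we find that the next pass is
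$$ \begin{cases}
(s,\ i+2t) & \text{if } i<k-2t, \\
(s+1,\ i+2t-k) & \text{if } k-2t \leq i<k-t, \\
(s-1,\ i+2t-k) & \text{if } k-t \leq i.
\end{cases} $$
Since $\gcd(2t,k)=2$, an even $i$ runs through all even residues modulo $k$.
During one such cycle $s$ changes by $\frac{t+1}{2}-\frac{t-1}{2}=1$.
So all passes with $i$ even lie on one component.
Every line of the upper square is such a pass in one of its two directions, and so $W$ is a single closed curve.

Starting at $(0,0)$, the first $16q$ passes are
$$ (j,2j),\ (j,2j+2t),\ (j,2j+4t),\ (j,2j+6t) \qquad (j=0,1,\dots,4q-1), $$
because $2j<t-2$ in this range.
Number the lines in each of the two directions by $0,\dots,k-1$ along the sides $s=0$ and $s=1$,
and group them into the four {\em strips\/} $[2at,2(a+1)t)$, $a=0,1,2,3$.
The pass $(j,2j+2at)$ lies in strip $a$ if $j \equiv 0,1 \pmod 4$.
Otherwise it lies in strip $3-a$, since $k-1-2j-2at=2(3-a)t+(2t-3-2j)$.
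Thus each of the $q$ successive blocks of 16 passes traverses each of the eight strips in both directions.

{\em Step 3.}
Draw the upper square in the plane so that the lines of the eight strips
are very close to the eight lines of the grid of Step 1.
For $m=1,\dots,q$, move the $m$-th segment of the walk onto the nearby pass of the $m$-th block
having the same direction, and call the result $e_m$.
This is achieved by a small motion of the vertices of our polygon.
So $R=e_1 e_2 \cdots e_q$ is a regular projection of $K$.

The chosen passes occur along $W$ in order.
Hence $W=e_1\lambda_1 e_2\lambda_2 \cdots e_q\lambda_q$,
where $\lambda_m$ is a loop based at the corner of $R$ following $e_m$.
We finish by the usual device of laying superfluous loops on top; compare~\cite{EHLN,Ta}.
Keep the crossings of $R$, and let each $\lambda_m$ be descending
and pass over $R$ and $\lambda_1,\dots,\lambda_{m-1}$.
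The crossings at the corners of $R$ may be chosen arbitrarily.
Then $\lambda_q,\dots,\lambda_1$ can be shrunk away in turn, so this is a diagram of $K$.
It has $2k^2=O(w^2)$ crossings.
\end{proof}

\section{Lower bounds} \label{sec:lower}

We first show that Theorem~\ref{thm:nopent} has the optimal order,
and that the pentagons in Theorem~\ref{thm:delta} are needed.
The proof propagates generators through crossings, as for the Wirtinger number of
Blair, Kjuchukova, Velazquez and Villanueva~\cite{BKVV}.
The initial generators are found by cutting along equally spaced distance levels, as in Baker's method~\cite{Ba}.

\begin{theorem} \label{thm:pent}
If a knot $K$ has a delta diagram with $N$ crossings and $p$ pentagons,
then its group is generated by at most $10\sqrt{(2p+8)N}$ meridians.
In particular, if $K$ is a connected sum of trefoils, then
$$ N \geq \frac{c(K)^2}{1800\,(p+4)}. $$
\end{theorem}

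\begin{proof}
The dual graph divides the sphere $\Sigma$ into $N$ squares.
It is bipartite and has $2N$ edges.
Exactly $\sigma=2p+8$ of its vertices have degree other than 4, and we call them {\em singular}.
From $8 \leq \sigma \leq N+2$ we get $\sigma \leq \frac43 N$.
We first construct a subgraph $H$ with at most $10\sqrt{\sigma N}$ edges and no isolated vertices,
which contains all singular vertices and whose complementary components are disks or annuli.

Fix a singular vertex $o$.
The {\em level\/} of a square is the least distance from $o$ to one of its vertices.
Let $B_0=\{o\}$, and for $j \geq 1$ let $B_j$ be the union of the closed squares of level less than $j$.
It is connected and contains all vertices at distance at most $j$.
The components of $\Sigma \setminus B_j$, called {\em caps\/} of level $j$, therefore have connected boundaries.
An edge on such a boundary joins vertices at distances $j$ and $j+1$.
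Hence for any integer $\lambda \geq 1$ there is $j_0 \in \{1,\dots,\lambda\}$ such that the caps of levels
$0,j_0,j_0+\lambda,j_0+2\lambda,\dots$ have at most $2N/\lambda$ boundary edges in all.

Among these caps keep only those containing a singular vertex.
They form a rooted tree under inclusion, with at most $\sigma-1$ leaves.
Let $H$ consist of their boundaries, one edge at $o$, and the following paths,
each taken along a shortest path toward $o$.
If a cap has at least two children, join the boundary of each child to the boundary of the cap.
This takes at most $2(\sigma-1)$ paths of length at most $\lambda$.
Also join each singular vertex other than $o$ to the boundary of the smallest kept cap containing it,
by a path of length at most $\lambda+1$.

A component of $\Sigma \setminus H$ lies in some kept cap and outside its children.
Each component of $H$ which touches it contains the boundary of that cap or of one of its children.
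By construction there are at most two such components, so it is a disk or an annulus.
For $\lambda=\lceil \sqrt{2N/(3\sigma)} \rceil$, the number of edges of $H$ is at most
$$ 2N/\lambda+3\sigma\lambda+\sigma \leq 2\sqrt{6\sigma N}+4\sigma < 10\sqrt{\sigma N}. $$

Enlarge $H$ to a subcomplex $H'$ by repeatedly adding any closed square
two consecutive sides of which are already present.
We claim that $H'=\Sigma$.
Otherwise let $U$ be a component of $\Sigma \setminus H'$.
Every component of $H'$ meets $H$, so $U$ is still a disk or an annulus.
Glue the squares of $U$ along the edges not in $H'$ to obtain a compact surface with interior $U$.
Each interior vertex of this surface lies in four corners of squares.
Each boundary vertex $v$ lies in $k_v \geq 2$ corners, since no further square can be added.
Euler's formula gives
$$ 0 \leq 4\chi(U)=\sum_v (2-k_v), $$
and so $k_v=2$ for all $v$.
The squares along a boundary circle thus form a closed straight row.
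The strand running along this row is a whole component of the diagram and crosses no edge of $H$.
This is impossible for a knot, which proves the claim.

Two consecutive sides of a square correspond to an over-edge and an under-edge at a crossing.
By the Wirtinger relation their meridians generate those of all four edges.
So the meridians corresponding to the edges of $H$ generate the knot group.

A connected sum of $m$ trefoils has $c(K) \leq 3m$.
It has $3^{m+1}$ Fox 3-colorings, each determined by its values on a generating set of meridians.
Hence $m+1 \leq 10\sqrt{(2p+8)N}$, which gives the last assertion.
\end{proof}

Next we show that Theorem~\ref{thm:nopent} does not extend to links.
We make no attempt to optimize the exponent.

\begin{theorem} \label{thm:links}
There are $\delta>0$ and infinitely many non-split links $L$ such that every diagram of $L$
with only triangles and quadrilaterals has at least $c(L)^{2+\delta}$ crossings.
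\end{theorem}

\begin{proof}
Consider such a diagram of a non-split link, with $N$ crossings.
If all regions along one side of a component are quadrilaterals,
they form a closed strip whose other side is again a component.
Call these two components parallel, and call the classes of the equivalence relation so generated {\em families}.
If no member of a family contained a side of a triangle,
then the regions along its members would form a set of quadrilaterals closed under adjacency.
This is impossible, as there are exactly eight triangles.
So there are at most 24 families.

Let $I(\alpha,\beta)$ count the passages of the component $\alpha$ through crossings
whose other strand belongs to $\beta$.
This function is symmetric.
A strand entering a strip through one side leaves through the other,
so $I(\alpha,\beta)$ depends only on the families of $\alpha$ and $\beta$.
If the family of $\alpha$ has $m$ members, it follows that
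$$ N \geq \tfrac12 m^2 I(\alpha,\alpha) \geq m^2 c(\alpha). $$

Take an integer $a \geq 2$, and put $b_j=a^{2^j-1}$ for $0 \leq j \leq 24$ and $M=b_{24}$.
Let $L$ be an open chain which has, for each $j$, exactly $M/b_j$ components
tied into the $(2,2b_j+1)$ torus knot.
Then $M \leq c(L) \leq \sum_j (2b_j+3)M/b_j \leq 125M$.
For each $j$, some family contains at least $M/(24b_j)$ of these components.
Two indices $i<j$ give the same family, and therefore
$$ N \geq \Big(\frac{M}{24\,b_i}\Big)^2 b_j \geq \frac{aM^2}{576}. $$
Since $a=M^{1/(2^{24}-1)}$, the theorem holds with $\delta=2^{-24}$ for all large $a$.
\end{proof}

Finally we bound the coefficient in Theorem~\ref{thm:delta} from below.
Let $L_m$ be a closed chain of trivial knots $C_i$, $i \in \mathbb{Z}/m$,
drawn with a clasp between each two neighbors and no other crossings.
Linking numbers show that $c(L_m)=2m$.

\begin{theorem} \label{thm:chain}
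For $m \geq 7$ we have $\Delta(L_m) \geq \frac32 c(L_m)$.
\end{theorem}

\begin{proof}
In a delta diagram of $L_m$, mark two crossings between each pair of neighbors.
Let $x_i$ be the number of passages of $C_i$ through unmarked crossings.
It is even, and the diagram has $2m+\frac12\sum x_i$ crossings.
We give $C_i$ the charge $x_i$ and redistribute it so that each component has at least 2.

Suppose that a component is a simple closed curve and that the components disjoint from it are consecutive.
They all lie on one side of it, and we call the other side its {\em inside}.
An arc inside it which has consecutive endpoints and crosses no other arc must have at least two self-crossings.
Indeed, with none it would cut off a bigon, and with one it would bound a monogon.

Call $C_i$ {\em bare\/} if $x_i=0$.
Its inside then contains just one arc of each neighbor.
Either these two arcs cross, or each has at least two self-crossings.
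A bare component takes 1 from each neighbor.

Call $C_i$ {\em poor\/} if $x_i=2$ and one of its neighbors, say $C_{i+1}$, is bare.
Then $C_i$ crosses $C_{i+2}$ inside $C_{i+1}$.
So $C_i$ is simple, crosses each of $C_{i-1},C_{i+1},C_{i+2}$ exactly twice, and crosses nothing else.
In particular $C_{i-1}$ is not bare.
Let $\zeta$ be the arc of $C_{i-1}$ inside $C_i$.
If $\zeta$ crosses $C_{i+2}$, then $x_{i+2} \geq 4$, and $C_i$ takes 1 from $C_{i+2}$.
Otherwise $\zeta$ misses the other two arcs inside $C_i$.
These lie on the same side of $\zeta$, because they are connected by a part of $C_i$ inside $C_{i+1}$.
Hence $\zeta$ has at least two self-crossings and $x_{i-1} \geq 4$.
In this case $C_i$ takes 1 from $C_{i-1}$.

Each unit taken from $C_j$ is accounted for by two passages of $C_j$, in one of three ways.
If it goes to a bare $C_{j\pm1}$, they may be two crossings with $C_{j\pm2}$.
If it goes to a poor $C_{j\pm2}$, they are two crossings with $C_{j\pm3}$.
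In the remaining cases it goes to $C_{j\pm1}$, and they form a self-crossing inside that component.
The four components $C_{j\pm2},C_{j\pm3}$ are distinct and are not neighbors of $C_j$.
If both neighbors take charge from $C_j$, then they do not cross and their insides are disjoint.
So different units use different passages, and $C_j$ loses at most $x_j/2$.

A component with $x_j \geq 4$ therefore keeps at least 2.
One with $x_j=2$ loses a unit only if it is poor, and then it also gains one.
A bare component gains 2.
Thus $\sum x_i \geq 2m$, and the diagram has at least $3m$ crossings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} C. Adams, R. Shinjo and K. Tanaka,
{\em Complementary regions of knot and link diagrams},
Ann. Comb. {\bf 15} (2011), 549--563.

\bibitem{Ba} B. Baker,
{\em Approximation algorithms for NP-complete problems on planar graphs},
J. ACM {\bf 41} (1994), 153--180.

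\bibitem{BKVV} R. Blair, A. Kjuchukova, R. Velazquez and P. Villanueva,
{\em Wirtinger systems of generators of knot groups}, arXiv:1705.03108.

\bibitem{DW} V. Dujmovi\'c and D. Wood,
{\em Stacks, queues and tracks: layouts of graph subdivisions},
Discrete Math. Theor. Comput. Sci. {\bf 7} (2005), 155--202.

\bibitem{EHLN} C. Even-Zohar, J. Hass, N. Linial and T. Nowik,
{\em Universal knot diagrams}, arXiv:1804.09860.

\bibitem{HR} L. Heath and A. Rosenberg,
{\em Laying out graphs using queues},
SIAM J. Comput. {\bf 21} (1992), 927--958.

\bibitem{JKL} S. Jablan, L. Kauffman and P. Lopes,
{\em Delta diagrams}, arXiv:1512.06417.

\bibitem{LT} R. Lipton and R. Tarjan,
{\em A separator theorem for planar graphs},
SIAM J. Appl. Math. {\bf 36} (1979), 177--189.

\bibitem{NOY} S. No, S. Oh and H. Yoo,
{\em Bisected vertex leveling of plane graphs: braid index, arc index and delta diagrams},
arXiv:1806.09719.

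\bibitem{RT} P. Rosenstiehl and R. Tarjan,
{\em Rectilinear planar layouts and bipolar orientations of planar graphs},
Discrete Comput. Geom. {\bf 1} (1986), 343--353.

\bibitem{ST} R. Shinjo and K. Tanaka,
{\em Any link has a diagram with only triangles and quadrilaterals}, arXiv:2308.14118.

\bibitem{TT} R. Tamassia and I. Tollis,
{\em A unified approach to visibility representations of planar graphs},
Discrete Comput. Geom. {\bf 1} (1986), 321--341.

\bibitem{Ta} K. Taniyama,
{\em A partial order of knots},
Tokyo J. Math. {\bf 12} (1989), 205--229.

\end{thebibliography}

\end{document}
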